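\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{enumitem}
\setlist{noitemsep}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheoremstyle{newplain}{5pt}{5pt}{\itshape}{}{\scshape}{ ---}{.5em}{}
\newtheoremstyle{newremark}{5pt}{5pt}{\rmfamily}{}{\scshape}{ ---}{.5em}{}
\theoremstyle{newplain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{IntroTheorem}{Theorem}
\renewcommand{\theIntroTheorem}{\Alph{IntroTheorem}}
\theoremstyle{newremark}
\newtheorem{Empty}[Theorem]{}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rm}{\R^m}
\newcommand{\calD}{\mathscr{D}}
\newcommand{\calG}{\mathscr{G}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\lno}{\mathopen{\pmb{|}}}
\newcommand{\rno}{\mathclose{\pmb{|}}}
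\newcommand{\tn}[1]{{|\mkern-1.5mu|\mkern-1.5mu|}#1{|\mkern-1.5mu|\mkern-1.5mu|}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\DeclareMathOperator{\rmdiv}{div}
\DeclareMathOperator{\rmspt}{spt}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\subset}{\subseteq}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}

\title[A short proof of the characterisation of $C^1$ divergences]{A short proof of De Pauw's characterisation of $C^1$ divergences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Pauw characterised the divergences of continuously differentiable vector fields on $\Rm$ by an inequality involving two norms on test functions and, equivalently, by continuity for a localised topology.
We prove his theorem, including its quantitative clause, using only Ascoli's theorem, Hahn--Banach separation and mollification.
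The solution is the sum of a series of mollified Lipschitz vector fields, each corrected by an integration in one variable.
We also determine the optimal bound for the derivatives of a solution on a ball.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For which $F$ can the equation $\rmdiv v=F$ be solved by a vector field of class $C^1$ on $\Rm$?
On the real line, continuity of $F$ is all it takes.
For $m\geq2$ this is false, as shown by Preiss \cite{PRE} and by Dacorogna, Fusco and Tartar \cite{DFT}; McMullen \cite{MCM} found a related obstruction for bounded data.
De Pauw \cite{DEP} recently gave a complete answer.
We offer a short and elementary proof of it.
\par
Let $\calD_\#(\Rm)$ consist of the test functions with zero integral, and let $Y_k$ consist of those among them that are supported in the closed ball $B(0,k)$.
The answer is expressed through the norms
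\begin{equation*}
\bG(u)=\sup\left\{\int u\,\vphi \;\Big|\; \vphi\in\calD(\Rm),\ \|\nabla\vphi\|_\infty\leq1\right\}
\quad\text{and}\quad
\lno u\rno=\sum_{i=1}^m\bG(D_iu).
\end{equation*}
We measure a vector field $v$ and a linear form $F$ on $\calD_\#(\Rm)$ by
\begin{equation*}
\bq_k(v)=\max_i\sup_{B(0,k)}|\nabla v_i|
\quad\text{and}\quad
\tn{F}_k=\sup\big\{|\la u,F\ra| \mid u\in Y_k,\ \lno u\rno\leq1\big\}.
\end{equation*}
Condition (C) below involves a space of distributions $X$ containing $\calD_\#(\Rm)$ and a topology $\calG_{\lno\cdot\rno}$ on it, both defined in Section \ref{sec.2}.

\begin{IntroTheorem}[De Pauw's characterisation, see \ref{proofA}]
\label{A}
For a linear form $F$ on $\calD_\#(\Rm)$, the following three conditions are equivalent.
\begin{enumerate}
\item[(A)] Some $v\in C^1(\Rm;\Rm)$ satisfies $\la u,F\ra=\int u\rmdiv v$ for all $u\in\calD_\#(\Rm)$.
\item[(B)] To each $\veps>0$ and $k\in\N_+$ corresponds $\theta>0$ with
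\begin{equation}
\label{star}\tag{$*$}
|\la u,F\ra|\leq\theta\,\bG(u)+\veps\,\lno u\rno\qquad\text{for all }u\in Y_k.
\end{equation}
\item[(C)] $F$ extends to a $\calG_{\lno\cdot\rno}$-continuous linear form on $X$.
\end{enumerate}
When they hold, given $k\in\N_+$ and $\eta>0$, one can choose $v$ in {\rm(A)} so that
\begin{equation*}
\bq_k(v)\leq\tn{F}_{k+1}+\eta<\infty.
\end{equation*}
\end{IntroTheorem}

This contains all of \cite[Theorem 6.8]{DEP}.
The bound stated there is $(1+\veps)\tn{F}_{k+1}$, under the assumption that $F$ does not vanish on $Y_k$, and it is obtained by taking $\eta=\veps\tn{F}_{k+1}$.
\par
The only earlier proof known to us is the original one.
It uses the Newtonian potential to establish a compactness theorem in $X$, extends $F$ to $X$ by \cite[Theorem 5.7]{LOC}, and then verifies the nine hypotheses of the abstract existence theorem \cite[Theorem 8.1]{LOC}.
That theorem rests in turn on semireflexivity, obtained from the Mackey--Arens theorem, and on the closed range and Krein--\v{S}mulian theorems.
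None of these results is used here, and our proof that (B) implies (A) needs no test objects other than smooth functions.
It has three steps.
\par
First, we look for a solution that is merely Lipschitz, and only on a ball.
Bounded sets of Lipschitz fields are compact by Ascoli's theorem, so one application of Hahn--Banach produces it.
Mollifying this field, and correcting it outside a smaller ball by an integration in $x_1$, we solve the equation on all of $\Rm$ with a mollification of $F$ in place of $F$.
Second, (B) implies that the difference between $F$ and its mollification is as small as we please in each seminorm $\tn{\cdot}_k$.
Third, we treat this difference in the same way, on a larger ball, and continue.
The smooth fields so obtained form a series that converges in $C^1$ on every ball.
\par
The ingredients are not new.
Lemma \ref{lip} is a local form of \cite[Theorem 7.2]{DEP}, proved by the same separation argument; in \cite{DEP} that theorem serves to build a counterexample and plays no part in the characterisation.
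Up to the constants, the estimates of Section \ref{sec.3} appear in \cite[3.1, 3.2, 4.5 and 4.7]{DEP}.
We prove them again, replacing the Newtonian potential by a primitive in one variable.
The necessity of (B) comes from smoothing $v$, as in \cite[3.3]{DEP}.
Approximating the datum by its mollifications is a step in the theorem of De Pauw and Pfeffer \cite{DP} on continuous solutions, where it is followed by the closed range theorem.
Solving by duality, smoothing and iterating is in the spirit of Bourgain and Brezis \cite{BB}.
The iteration itself is that of Banach's open mapping theorem, with growing balls as in the Mittag-Leffler procedure.
Our contribution is to observe that these elementary pieces already prove Theorem \ref{A}.
\par
The same tools remove the loss from $k$ to $k+1$ in the estimate.

\begin{IntroTheorem}[The optimal bound, see Section \ref{sec.6}]
\label{B}
If $F$ satisfies the conditions of Theorem \ref{A} and $k\in\N_+$, then the infimum of $\bq_k(v)$ over all $v$ as in {\rm(A)} equals $\tn{F}_k$.
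\end{IntroTheorem}

Sections \ref{sec.2} and \ref{sec.3} contain the definitions and a few inequalities.
Section \ref{sec.4} proves (A)$\Rightarrow$(C)$\Rightarrow$(B), and Section \ref{sec.5} proves (B)$\Rightarrow$(A) with the estimate.
Section \ref{sec.6} is not needed for Theorem \ref{A}.
We do not revisit the applications of the characterisation or the study of the space $X$ carried out in \cite{DEP}.

\section{Notation and preliminaries}
\label{sec.2}

\begin{Empty}[Distributions and mollification]
We write $|\cdot|$ for the Euclidean norm, and integrals without a domain are Lebesgue integrals over $\Rm$.
Locally integrable functions are identified with distributions.
A compactly supported distribution $T$ acts on every smooth function $g$, and $\la g,T\ra$ depends only on $g$ near $\rmspt T$.
\par
Let $\Phi\in\calD(\Rm)$ be even and nonnegative, with support in $B(0,1)$ and integral $1$, and let $\Phi_\delta=\delta^{-m}\Phi(\cdot/\delta)$.
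For a distribution $f$, the function $(f*\Phi_\delta)(x)=\la\Phi_\delta(x-\cdot),f\ra$ is smooth, and $\la\vphi,f*\Phi_\delta\ra=\la\vphi*\Phi_\delta,f\ra$ for $\vphi\in\calD(\Rm)$.
The notation $\tn{f}_k$ and condition (B), when applied to a distribution $f$, refer to its restriction to $\calD_\#(\Rm)$.
\end{Empty}

\begin{Empty}[The space $X$ and its topology]
\label{top}
For a compactly supported distribution $T$ with $\la1,T\ra=0$, define $\bG(T)$ and $\lno T\rno$ in $[0,\infty]$ by the formulas of the introduction, with $\la\vphi,T\ra$ in place of $\int u\,\vphi$.
For $k\in\N_+$, let
\begin{align*}
X_k&=\big\{T \mid \rmspt T\subset B(0,k),\ \la1,T\ra=0,\ \lno T\rno<\infty\big\},\\
C_k&=X_k\cap\big\{T \mid \lno T\rno\leq k\big\},
\end{align*}
and let $X=\bigcup_kX_k=\bigcup_kC_k$.
Since $|\int\vphi\,D_iu|=|\int u\,D_i\vphi|\leq\|u\|_{L_1}\|\nabla\vphi\|_\infty$, we have
\begin{equation}
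\label{L1}
\lno u\rno\leq m\,\|u\|_{L_1}\qquad\text{for }u\in\calD_\#(\Rm),
\end{equation}
so that $Y_k\subset X_k$.
We check in \ref{cutoff}(c) that $\bG$ and $\lno\cdot\rno$ are norms on $X$.
\par
The topology $\calG_{\lno\cdot\rno}$ is the localisation of the $\bG$-topology by the sets $C_k$, see \cite[2.6 and 6.1]{DEP}.
We use nothing about it except the following, which is part of its definition:
\emph{a linear form on $X$ is $\calG_{\lno\cdot\rno}$-continuous if and only if its restriction to each $C_k$ is $\bG$-continuous.}
\end{Empty}

\begin{Empty}[Separation]
\label{HB}
Let $Y$ be a real vector space, and give its algebraic dual $Y^\star$ the topology of pointwise convergence.
The continuous linear forms on $Y^\star$ are the evaluations at points of $Y$, so the Hahn--Banach theorem takes the following form, see \cite[Theorems 3.4(b) and 3.10]{RUD}.
\emph{If $K\subset Y^\star$ is nonempty, convex and compact, and $F\in Y^\star\setminus K$, then $\la u,F\ra>\sup_{L\in K}\la u,L\ra$ for some $u\in Y$.}
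\end{Empty}

\begin{Empty}[A primitive in the first variable]
\label{J}
To a smooth function $g$ on $\Rm$ we attach the smooth vector field
\begin{equation*}
Jg(x)=\left(\int_0^{x_1}g(t,x_2,\ldots,x_m)\,dt,\ 0,\ \ldots,\ 0\right).
\end{equation*}
Then $\rmdiv Jg=g$.
If $g$ vanishes on $B(0,k)$ then so does $Jg$, because for $x$ in this ball the segment of integration stays in the ball.
\end{Empty}

\section{Preparatory estimates}
\label{sec.3}

\begin{Lemma}[Pairing with smooth functions]
\label{cutoff}
Let $T$ be a distribution supported in $B(0,k)$ with $\la1,T\ra=0$.
\begin{enumerate}
\item[(a)] If $\bG(T)<\infty$ and $g$ is smooth, then $|\la g,T\ra|\leq5\,\bG(T)\sup_{B(0,2k)}|\nabla g|$.
\item[(b)] If $T\in X_k$ and $v$ is a smooth vector field, then $|\la\rmdiv v,T\ra|\leq5\,\lno T\rno\,\bq_{2k}(v)$.
\item[(c)] If $T\in X_k$, then $\bG(T)\leq20k\,\lno T\rno$. In particular, $\bG$ and $\lno\cdot\rno$ are norms on $X$.
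\end{enumerate}
\end{Lemma}

\begin{proof}
(a)
Take a smooth $\psi$ with values in $[0,1]$, equal to $1$ near $B(0,k)$, supported in $B(0,2k)$, and with $|\nabla\psi|\leq2/k$.
The test function $\vphi=\psi\,(g-g(0))$ satisfies $\la\vphi,T\ra=\la g,T\ra$ and $\|\nabla\vphi\|_\infty\leq(2k\cdot\frac2k+1)\sup_{B(0,2k)}|\nabla g|$.
\par
(b)
Apply (a) to each term of $\la\rmdiv v,T\ra=-\sum_i\la v_i,D_iT\ra$.
\par
(c)
Let $\vphi\in\calD(\Rm)$ with $\|\nabla\vphi\|_\infty\leq1$, and let $v=J(\vphi-\vphi(0))$.
Differentiating the integral gives $|\nabla v_1(x)|\leq|\vphi(x)-\vphi(0)|+|x_1|\leq2|x|$, so $\bq_{2k}(v)\leq4k$.
By (b), $\la\vphi,T\ra=\la\rmdiv v,T\ra\leq20k\,\lno T\rno$.
The last assertion follows, since $\bG(T)=0$ forces $T=0$.
\end{proof}

\begin{Lemma}[Smoothing]
\label{smooth}
For $u\in\calD_\#(\Rm)$ and $\delta>0$,
\begin{equation*}
\lno u*\Phi_\delta\rno\leq\lno u\rno
\qquad\text{and}\qquad
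\bG(u-u*\Phi_\delta)\leq\delta\,\lno u\rno.
\end{equation*}
\end{Lemma}

\begin{proof}
Let $\vphi\in\calD(\Rm)$ with $\|\nabla\vphi\|_\infty\leq1$.
Its mollifications and its translates obey the same bound.
Hence $\int\vphi\,D_i(u*\Phi_\delta)=\int(\vphi*\Phi_\delta)\,D_iu\leq\bG(D_iu)$, which gives the first inequality.
For the second, the identity $u(x)-u(x-y)=\sum_iy_i\int_0^1D_iu(x-ty)\,dt$ yields
\begin{equation*}
\int\vphi\,(u-u*\Phi_\delta)
=\sum_{i=1}^m\int\Phi_\delta(y)\,y_i\int_0^1\la\vphi(\cdot+ty),D_iu\ra\,dt\,dy
\leq\delta\sum_{i=1}^m\bG(D_iu).\qedhere
\end{equation*}
\end{proof}

\section{Necessary conditions for membership in \texorpdfstring{$\rmdiv(C^1(\Rm;\Rm))$}{div(C1)}}
\label{sec.4}

\begin{Proposition}
\label{nec}
In Theorem \ref{A}, {\rm(A)} implies {\rm(C)} and {\rm(C)} implies {\rm(B)}.
\end{Proposition}

\begin{proof}
{\bf (i)}
Let $v$ be as in (A).
Put $v_n=v*\Phi_{1/n}$ and define linear forms on $X$ by $L_n(T)=\la\rmdiv v_n,T\ra$.
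Each $L_n$ is $\bG$-continuous on each $X_k$, by \ref{cutoff}(a).
By \ref{cutoff}(b), $|L_n-L_p|\leq5k\,\bq_{2k}(v_n-v_p)$ on $C_k$, and this tends to $0$ as $n,p\to\infty$ because $v$ is of class $C^1$.
Thus $L_n$ converges, uniformly on each $C_k$, to a linear form $\hat F$ on $X$, and $\hat F$ is $\bG$-continuous on each $C_k$.
For $u\in\calD_\#(\Rm)$ we have $\hat F(u)=\lim_n\int u\rmdiv v_n=\la u,F\ra$.
In view of \ref{top}, this is (C).
\par
{\bf (ii)}
Let $\hat F$ be an extension as in (C), and fix $\veps$ and $k$.
By continuity at $0$, there is $\rho>0$ such that $|\hat F(T)|\leq\veps$ whenever $T\in C_k$ and $\bG(T)\leq\rho$.
For a nonzero $u\in Y_k$, this applies to $T=u/(\rho^{-1}\bG(u)+\lno u\rno)$ and gives \eqref{star} with $\theta=\veps/\rho$.
\end{proof}

\section{Sufficient condition for membership in \texorpdfstring{$\rmdiv(C^1(\Rm;\Rm))$}{div(C1)}}
\label{sec.5}

\begin{Lemma}[A Lipschitz solution on a ball]
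\label{lip}
Let $F$ be a linear form on $\calD_\#(\Rm)$ with $a=\tn{F}_k<\infty$.
There is a vector field $w$ on $\Rm$, with $a$-Lipschitz components, whose distributional divergence agrees with $F$ on $Y_k$.
\end{Lemma}

\begin{proof}
The vector fields that vanish at $0$ and have $a$-Lipschitz components form a convex set $W$.
By Ascoli's theorem, $W$ is compact for locally uniform convergence.
Its image $K\subset Y_k^\star$ under $w\mapsto\rmdiv w$ is therefore convex and compact, since $\la u,\rmdiv w\ra=-\sum_i\int w_i\,D_iu$ depends continuously on $w$.
If $F|_{Y_k}$ were not in $K$, then \ref{HB} would give $u\in Y_k$ such that
\begin{equation*}
\la u,F\ra>\sup_{w\in W}\left(-\sum_{i=1}^m\int w_i\,D_iu\right)\geq a\,\lno u\rno.
\end{equation*}
For the last inequality, take $w_i=-a(\vphi_i-\vphi_i(0))$, where the $\vphi_i$ range independently over the test functions with $\|\nabla\vphi_i\|_\infty\leq1$.
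This contradicts the definition of $a$.
\end{proof}

\begin{Lemma}[A global solution for the mollified datum]
\label{step}
Let $f$ be a distribution with $\tn{f}_{k+1}<\infty$, and let $0<\delta\leq1$.
There is a smooth vector field $v$ on $\Rm$ such that $v(0)=0$, the function $\rmdiv v-f*\Phi_\delta$ is constant, and $\bq_k(v)\leq\tn{f}_{k+1}$.
\end{Lemma}

\begin{proof}
Let $w$ be given by Lemma \ref{lip} for $f$ and $k+1$, and put $h=(f-\rmdiv w)*\Phi_\delta$.
This smooth function is constant on $B(0,k)$.
Indeed, for $x$ in that ball, $h(x)-h(0)$ is the value of $f-\rmdiv w$ on $\Phi_\delta(x-\cdot)-\Phi_\delta$, which belongs to $Y_{k+1}$.
Define
\begin{equation*}
v=w*\Phi_\delta+J(h-h(0)).
\end{equation*}
By \ref{J}, $\rmdiv v=f*\Phi_\delta-h(0)$ on $\Rm$, and $v=w*\Phi_\delta$ on $B(0,k)$.
Mollification does not increase Lipschitz constants, so $\bq_k(v)\leq\tn{f}_{k+1}$.
It remains to subtract $v(0)$.
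\end{proof}

\begin{Lemma}[The remainder is small]
\label{small}
If a distribution $f$ satisfies {\rm(B)}, then $\tn{f-f*\Phi_\delta}_k\to0$ as $\delta\to0$, for every $k\in\N_+$.
\end{Lemma}

\begin{proof}
Given $\veps>0$, let $\theta$ correspond to $\veps$ and $k+1$ in (B).
If $u\in Y_k$ and $\delta\leq1$, then $u-u*\Phi_\delta\in Y_{k+1}$, and Lemma \ref{smooth} gives
\begin{equation*}
|\la u,f-f*\Phi_\delta\ra|=|\la u-u*\Phi_\delta,f\ra|\leq(\theta\delta+2\veps)\,\lno u\rno.
\end{equation*}
Hence $\limsup_{\delta\to0}\tn{f-f*\Phi_\delta}_k\leq2\veps$.
\end{proof}

\begin{Empty}[Proof of Theorem \ref{A}]
\label{proofA}
By Proposition \ref{nec}, it remains to deduce (A) and the estimate from (B).
Fix $k\in\N_+$ and $\eta>0$.
\par
{\bf (i)}
Condition (B) and \ref{cutoff}(c) show that $\tn{F}_l<\infty$ for every $l$.
By \eqref{L1}, $F$ is then bounded on each $Y_l$ for the $L_1$ norm.
Therefore
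\begin{equation*}
\la\vphi,f_0\ra=\Big\la\vphi-\Big(\int\vphi\Big)\Phi,\ F\Big\ra
\end{equation*}
defines a distribution $f_0$ that extends $F$.
\par
{\bf (ii)}
We choose $\delta_0,\delta_1,\ldots$ in $(0,1]$ one after the other, and put $f_{j+1}=f_j-f_j*\Phi_{\delta_j}$.
Each $f_j$ differs from $f_0$ by a smooth function, and smooth functions satisfy (B) by \ref{cutoff}(a).
Thus $f_j$ satisfies (B), and Lemma \ref{small} lets us take $\delta_j$ so small that
\begin{equation}
\label{rem}
\tn{f_{j+1}}_{k+j+2}\leq2^{-j-1}\eta.
\end{equation}
Now apply Lemma \ref{step} to $f_j$, $\delta_j$ and the radius $k+j$.
We obtain smooth vector fields $v_j$, vanishing at $0$, such that $\rmdiv v_j-(f_j-f_{j+1})$ is constant and
\begin{equation}
\label{terms}
\bq_k(v_0)\leq\tn{F}_{k+1},\qquad\bq_{k+j}(v_j)\leq2^{-j}\eta\quad\text{for }j\geq1.
\end{equation}
\par
{\bf (iii)}
By \eqref{terms}, the series $\sum_jDv_j$ converges uniformly on every ball, and so does $\sum_jv_j$, because $v_j(0)=0$.
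Hence $v=\sum_{j\geq0}v_j$ is of class $C^1$ on $\Rm$, and $\bq_k(v)\leq\tn{F}_{k+1}+\eta$.
Let $u\in\calD_\#(\Rm)$.
As $u$ annihilates constants,
\begin{equation*}
\int u\rmdiv v=\lim_n\sum_{j=0}^{n-1}\la u,f_j-f_{j+1}\ra=\la u,F\ra-\lim_n\la u,f_n\ra.
\end{equation*}
For large $n$ we have $u\in Y_{k+n+1}$, so $|\la u,f_n\ra|\leq2^{-n}\eta\,\lno u\rno$ by \eqref{rem}.
The last limit is therefore $0$, and $v$ satisfies (A).\qed
\end{Empty}

\section{The optimal bound}
\label{sec.6}

\begin{proof}[Proof of Theorem \ref{B}]
Let $v$ be any vector field as in (A).
\par
{\bf (i)}
We show that $\tn{F}_k\leq\bq_k(v)$.
Let $\pi$ be the nearest point projection onto $B(0,k)$.
The function $v_i\circ\pi$ is bounded and $\bq_k(v)$-Lipschitz.
Take $\psi\in\calD(\Rm)$ with values in $[0,1]$ and equal to $1$ on $B(0,1)$.
For $R\geq k$, the compactly supported function $\psi(\cdot/R)\,(v_i\circ\pi)$ equals $v_i$ on $B(0,k)$, and its Lipschitz constant is at most $\bq_k(v)+c/R$, with $c$ independent of $R$.
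Using its mollifications in the definition of $\bG$, and then letting $R\to\infty$, we get $|\int v_i\,D_iu|\leq\bq_k(v)\,\bG(D_iu)$ for $u\in Y_k$.
Summing over $i$ gives $|\la u,F\ra|\leq\bq_k(v)\,\lno u\rno$.
\par
{\bf (ii)}
Let $w$ be given by Lemma \ref{lip} for $F$ and $k$.
For $0<\lambda<1$ and a continuous vector field $z$, put
\begin{equation*}
S_\lambda z(x)=\lambda^{-1}(z*\Phi_{1-\lambda})(\lambda x).
\end{equation*}
Let $h=\rmdiv S_\lambda(v-w)$, so that $h(x)=\la\Phi_{1-\lambda}(\lambda x-\cdot),\rmdiv(v-w)\ra$.
For $x\in B(0,k)$ we have $B(\lambda x,1-\lambda)\subset B(0,k)$, and $\rmdiv(v-w)$ vanishes on $Y_k$.
As in Lemma \ref{step}, it follows that $h$ is constant on $B(0,k)$.
The $C^1$ vector field
\begin{equation*}
\tilde v=v-S_\lambda(v-w)+J(h-h(0))
\end{equation*}
has divergence $\rmdiv v-h(0)$, so it also satisfies (A).
On $B(0,k)$ it equals $(v-S_\lambda v)+S_\lambda w$, whence
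\begin{equation*}
\bq_k(\tilde v)\leq\bq_k(v-S_\lambda v)+\tn{F}_k.
\end{equation*}
The first term on the right tends to $0$ as $\lambda\to1$, because $Dv$ is uniformly continuous on $B(0,k)$.
\end{proof}

\section*{Tool and computational resource disclosure}

The proofs and the text were produced by a large language model.
They involve no numerical or symbolic computation and have not been checked with a proof assistant.

\begin{thebibliography}{9}

\bibitem{BB}
J.~Bourgain and H.~Brezis,
\textit{On the equation $\rmdiv Y=f$ and application to control of phases},
J. Amer. Math. Soc. \textbf{16} (2003), 393--426.

\bibitem{DFT}
B.~Dacorogna, N.~Fusco and L.~Tartar,
\textit{On the solvability of the equation $\rmdiv u=f$ in $L^1$ and in $C^0$},
Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. \textbf{14} (2003), 239--245.

\bibitem{LOC}
Th.~De Pauw,
\textit{Localized locally convex topologies},
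arXiv:2603.03958 (2026).

\bibitem{DEP}
Th.~De Pauw,
\textit{The divergence of continuously differentiable vector fields},
arXiv preprint, October 2026.

\bibitem{DP}
Th.~De Pauw and W.~F.~Pfeffer,
\textit{Distributions for which $\rmdiv v=F$ has a continuous solution},
Comm. Pure Appl. Math. \textbf{61} (2008), 230--260.

\bibitem{MCM}
C.~T.~McMullen,
\textit{Lipschitz maps and nets in Euclidean space},
Geom. Funct. Anal. \textbf{8} (1998), 304--314.

\bibitem{PRE}
D.~Preiss,
\textit{Additional regularity for Lipschitz solutions of PDE},
J. Reine Angew. Math. \textbf{485} (1997), 197--207.

\bibitem{RUD}
W.~Rudin,
\textit{Functional analysis},
second edition, McGraw-Hill, New York, 1991.

\end{thebibliography}

\end{document}
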